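\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\U{\mathcal{U}}
\newcommand\GS{\mathcal{S}^{\ast}_{\dagger}}
\newcommand\GSd{\mathcal{S}^{\prime\ast}_{\dagger}}
\newcommand\GSa{\mathcal{S}^{\prime\ast}_{\sharp}}
\newcommand\ZZ{\mathcal{Z}^{\ast}_{\dagger}}
\newcommand\ZZd{\mathcal{Z}^{\prime\ast}_{\dagger}}
\newcommand\ev[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title[A necessary and sufficient Tauberian theorem]{A necessary and sufficient Tauberian theorem for Laplace transforms of ultradistributions and Fourier hyperfunctions}
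\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize, in terms of the Laplace transform, the quasiasymptotic behavior of Gelfand-Shilov ultradistributions supported in an acute convex cone. This replaces a sufficient criterion of Neyt and Vindas by an equivalence. Neither moderate growth nor non-quasianalyticity is assumed, so Fourier hyperfunctions are included. We also show that the asymptotics always extends to a larger space of test functions.
\end{abstract}

\maketitle

\section{Introduction}

The Tauberian theory of Laplace transforms on cones goes back to Vladimirov's extension \cite{V76} of the theorem of Hardy, Littlewood, and Karamata to several variables. Its central result, due to Drozhzhinov, Vladimirov, and Zav'yalov, is an equivalence. A tempered distribution supported in an acute convex cone has quasiasymptotic behavior exactly when its rescaled Laplace transforms converge on a cone of imaginary points and obey a uniform bound on a hemisphere. See the book \cite{VDZ}, the survey \cite{D16}, and the article \cite{PV14}, where no regularity of the cone is required.

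Neyt and Vindas \cite[Theorem 4.1]{NV} carried one half of this equivalence over to ultradistributions. Let the sequences $M_p$ and $N_p$ govern the regularity and the decay of the test functions in the Gelfand-Shilov space $\GS$, and put $A_p=M_pN_p$. Their theorem derives quasiasymptotic behavior in $\GSd$ from convergence of the rescaled Laplace transforms and a hemisphere bound with a weight determined by $A_p/p!$. It assumes that the ultradistribution lies in the smaller space $\GSa$, where $A_p$ takes the place of $N_p$. It also assumes that both sequences have moderate growth and that $M_p$ is non-quasianalytic. To our knowledge this is the best result available. Structural descriptions of quasiasymptotics of ultradistributions in one variable are given in \cite{NV19,NVb}. For Fourier hyperfunctions, quasiasymptotics and its relation with the Laplace transform are discussed in \cite{PSV}, and Wiener-type theorems are proved in \cite{PS02}.

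Our main result, Theorem \ref{t:main}, improves the theorem of Neyt and Vindas in three ways.
\begin{enumerate}[(1)]
\item It is an equivalence, valid for every element of $\GSd$ supported in the cone. We prove that their hemisphere bound is necessary. Membership in $\GSa$ is not necessary, and we replace it by a weaker growth estimate that is.
\item Non-quasianalyticity is dropped, and moderate growth $(M.2)$ is relaxed to $(M.2)'$. The theorem thus covers quasianalytic ultradistributions and Fourier hyperfunctions, as well as sequences such as $2^{p^2}$.
\item The conclusion is stronger. The asymptotics holds on a space $\ZZ\supsetneq\GS$, defined by keeping only half of the Gelfand-Shilov estimates.
\end{enumerate}
We do retain from \cite{NV} the logarithmic convexity of $N_p/p!$.

Section \ref{s:prelim} introduces a weight $W$ in two variables and the spaces we use. In Section \ref{s:bounded} we characterize by means of $W$ the boundedness of the family of dilates of an ultradistribution. Cutoff functions are not available here. We replace them by Gaussians, in the spirit of H\"ormander \cite{H85}, and control the resulting error uniformly in the dilation parameter through the maximum principle. The converse estimate uses an almost analytic extension. Section \ref{s:tauber} contains the Tauberian theorem and two consequences. Section \ref{s:examples} shows that the new growth estimate cannot be omitted and is strictly weaker than the hypothesis it replaces.

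\section{Preliminaries}\label{s:prelim}

We treat the Beurling and Roumieu cases together. The phrase ``for some $\ell$ (every $\ell$)'' means for some $\ell>0$ in the Beurling case and for every $\ell>0$ in the Roumieu case. The estimates to which it is applied become weaker as $\ell$ grows. Hence only small $\ell$ matter in the Roumieu case, and $\ell$ may always be replaced by a fixed multiple. Constants implied by $\lesssim$ may depend on fixed data such as $\ell$, but not on the running variables. For $t\in\mathbb{C}^n$ we write $t^2=t\cdot t$.

\subsection{Weight sequences}
Let $M_p$ be a positive sequence with $M_0=1$. Put $m_p=M_p/M_{p-1}$, $M^*_p=M_p/p!$, and $m_p^*=m_p/p$. Let $M(\tau)=\sup_p\log(\tau^p/M_p)$, and let $M^*(\tau)\in[0,\infty]$ be defined in the same way from $M_p^*$. The same notation applies to other sequences. We refer to \cite{K73} for the conditions
\begin{description}
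\item[$(M.1)$] $m_p$ is non-decreasing;
\item[$(M.1)^*$] $m^*_p$ is non-decreasing;
\item[$(M.2)'$] $m_p\le H^p$ for some $H\ge2$;
\item[$(M.2)$] $M_{p+q}\lesssim H^{p+q}M_pM_q$ for some $H$;
\item[$(M.3)'$] $\sum_p1/m_p<\infty$.
\end{description}
We write $p!\subset M_p$ if $p!\lesssim h^pM_p$ for some $h>0$, and $p!\prec M_p$ if this holds for all $h>0$.

The following are our \emph{standing assumptions}. The sequence $M_p$ satisfies $(M.1)$, $(M.2)'$, and $p!\subset M_p$. The sequence $N_p$ satisfies $(M.1)^*$ and $(M.2)'$. In the Beurling case, moreover, $p!\prec M_p$ and $p!\prec N_p$. We use one constant $H$ for both sequences and set
\[
A_p=M_pN_p .
\]
Multiplying $N_p$ by a geometric sequence changes none of our statements, so we assume $N_1\ge1$. Then $n_p^*\ge1$, $N_p\ge p!$, and $N(\tau)\le\tau$. Also $M(\tau)=O(\tau)$, and $A^*$ is finite everywhere. The value $N^*(\ell)$ is finite for all $\ell$ in the Beurling case and for $\ell\le1$ in the Roumieu case. We shall use that $M_pM_q\le M_{p+q}$, that $M(\tau+\tau')\le M(2\tau)+M(2\tau')$, and that $e^{M(\tau)}=\tau^q/M_q$ when $m_q\le\tau\le m_{q+1}$, where $m_0=0$. Shifting the index in the supremum gives
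\begin{equation}\label{e:shift}
\tau e^{M(\tau)}\le e^{M(H\tau)}.
\end{equation}
The same facts hold for $N_p$ and $N^*_p$.

The weight that governs our problem is
\[
W(r,\sigma)=\sup_{0\le p\le q}\frac{r^q}{\sigma^pM_qN_p^*},\qquad r\ge0,\ \sigma>0 .
\]
Part (c) below is a constrained version of the relation between the associated functions of two sequences and that of their product; cf.\ \cite{Sch}.

\begin{lemma}\label{l:W}
Let $r,\sigma>0$.
\begin{enumerate}[(a)]
\item $W$ is non-decreasing in $r$ and non-increasing in $\sigma$. One has $W(r/\mu,\sigma/\mu)\le W(r,\sigma)$ for $\mu\ge1$, and $(r/\sigma)W(r,\sigma)\le W(H^2r,\sigma)$.
\item $\max\{e^{M(r)},e^{A^*(r/\sigma)}\}\le W(r,\sigma)\le e^{M(r)+A^*(r/\sigma)}$, and $W(r,1)=e^{M(r)}$.
\item $W(r,\sigma)=\min_{\mu\ge1}\exp\big(M(\mu r)+N^*(1/(\mu\sigma))\big)$.
\item Put $B_p(r)=N_p^*\min_{q\ge p}M_qr^{-q}$. Then $1/W(r,\sigma)=\min_pB_p(r)\sigma^p$, and
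\[
b_p(r):=B_p(r)/B_{p-1}(r)=n_p^*\max\{1,m_p/r\},\qquad p\ge1,
\]
is non-decreasing in $p$ and tends to infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use $p\le q$, and for its last assertion replace $(p,q)$ by $(p+1,q+1)$. For (b), take $p=0$ or $p=q$, and use $M_q\ge M_pM_{q-p}$ and $N_p^*\ge1$. For (d), note that the minima of $M_qr^{-q}$ over $q\ge p-1$ and over $q\ge p$ coincide if $m_p\le r$. Otherwise they are attained at $q=p-1$ and $q=p$.

In (c), the inequality $\le$ holds term by term because $p\le q$. For the converse, let $j$ be the number of indices $p\ge1$ with $b_p(r)\le1/\sigma$, and put
\[
\mu=\max\{1,\ m_j/r,\ 1/(\sigma n^*_{j+1})\}.
\]
Then $n_j^*\le1/(\mu\sigma)\le n^*_{j+1}$, where $n_0^*=0$, and $\mu r\ge m_j$. So for some $q\ge j$,
\[
\exp\big(M(\mu r)+N^*(1/(\mu\sigma))\big)=\mu^{q-j}\frac{r^q}{\sigma^jM_qN_j^*}.
\]
If $\mu=1$ we are done. If $\mu>1$, then either $\mu r=m_j$, or $\mu=1/(\sigma n_{j+1}^*)$ and $b_{j+1}(r)>1/\sigma$ forces $\mu r<m_{j+1}$. In both cases we may take $q=j$.
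\end{proof}

\subsection{Ultradistributions}
For $\varphi\in C^\infty(\R^n)$, $\ell>0$, and $k\in\N$, let
\begin{align*}
\|\varphi\|_\ell&=\sup_{\gamma\in\N^n}\ \sup_{p\in\N}\ \sup_{t\in\R^n}\frac{\ell^{p+|\gamma|}|t|^p|\varphi^{(\gamma)}(t)|}{M_{|\gamma|}N_p},\\
\|\varphi\|_{\ell,k}&=\sup_{\gamma\in\N^n}\ \sup_{0\le p\le|\gamma|}\ \sup_{t\in\R^n}\frac{\ell^{|\gamma|}(1+|t|)^{k+p}|\varphi^{(\gamma)}(t)|}{M_{|\gamma|}N_p}.
\end{align*}
The space $\GS$ is the projective limit over $\ell$ (Beurling case) or the inductive limit over $\ell$ (Roumieu case) of the Banach spaces defined by $\|\cdot\|_\ell$. These are the spaces of \cite{NV}. When $M_p=N_p=p!$, the Roumieu dual $\GSd$ is the space of Fourier hyperfunctions \cite{CCK,Kawai}. By the Banach-Steinhaus theorem, a pointwise bounded subset of $\GSd$ satisfies $|\ev f\varphi|\lesssim\|\varphi\|_\ell$ uniformly, for some $\ell$ (every $\ell$).

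Define $\mathcal{Z}^*_{\dagger,k}$ in the same way from the norms $\|\cdot\|_{\ell,k}$, and put $\ZZ=\varprojlim_k\mathcal{Z}^*_{\dagger,k}$. This is modeled on the one-dimensional space $\mathcal{Z}^*$ of \cite{NV19}. By $(M.2)'$ we have $\|\varphi\|_{\ell,k}\lesssim\|\varphi\|_h$ whenever $2H^k\ell\le h\min\{1,h\}$, so $\GS\subset\ZZ$ continuously. The inclusion is proper. Indeed, by Cauchy's inequalities $\ZZ$ contains every function that is holomorphic and rapidly decreasing in a region $\{u+iv:|v|<c(1+|u|)\}$. One such function is $\exp(-\log^{3/2}(e+t^2))$, which is not in $\GS$ since $N(\tau)\gtrsim\log^2\tau$ for large $\tau$. Dilations act continuously on both spaces.

For a closed set $K\subseteq\R^n$ and $\varepsilon>0$, put
\[
|\varphi|_{\varepsilon,K}=\sup\{e^{\varepsilon|u|}|\varphi(u+iv)|:\ \dist(u,K)\le\varepsilon,\ |v|\le\varepsilon\}.
\]
Let $\U$ be the space of entire functions with $|\varphi|_{\varepsilon,\R^n}<\infty$ for all $\varepsilon$. It is invariant under the Fourier transform, which we normalize as $\widehat\varphi(z)=(2\pi)^{-n}\int\varphi(t)e^{-iz\cdot t}dt$. Cauchy's inequalities give
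\begin{equation}\label{e:cauchy}
\|\varphi\|_\ell\lesssim|\varphi|_{\varepsilon,\R^n},\qquad\varphi\in\U,
\end{equation}
if $\varepsilon/\ell$ is large enough, and for all $\varepsilon$ and $\ell$ in the Beurling case. So all the above norms are finite on $\U$.

The next lemma uses a standard regularization. It shows that $\U$ is dense in $\GS$ and in $\ZZ$. For $0<\delta\le1$, put $g_\delta(t)=e^{-\delta^2t^2}$, $G_\delta(t)=\pi^{-n/2}\delta^{-n}e^{-t^2/\delta^2}$, and $\varphi_\delta=(g_\delta\varphi)*G_\delta$. If $\varphi$ is bounded, then $\varphi_\delta\in\U$.

\begin{lemma}\label{l:dense}
If $\|\varphi\|_{8\ell,k+1}<\infty$, then $\|\varphi_\delta-\varphi\|_{\ell,k}\to0$ as $\delta\to0$. If $\|\varphi\|_{8\ell}<\infty$, then $\|\varphi_\delta-\varphi\|_\ell\to0$.
\end{lemma}

\begin{proof}
The restriction $p\le|\gamma|$ gives $\|g_\delta\|_{h,0}\le\|g_1\|_{h,0}$ for all $h$. In Leibniz' formula for $(g_\delta\varphi)^{(\gamma)}$, split $p=p_1+p_2$ with $p_1\le|\beta|$ and $p_2\le|\gamma-\beta|$. This yields $\|g_\delta\varphi\|_{h,k}\le\|g_1\|_{2h,0}\|\varphi\|_{2h,k}$. Next, the inequalities
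\[
(1+|t|)^{k+p}\le2^p(1+|s|)^k(1+|t-s|)^k\big((1+|t-s|)^p+|s|^p\big),\qquad|s|^p\le N_pe^{|s|},
\]
give $\|\psi*G_\delta\|_{h,k}\lesssim\|\psi\|_{2h,k}$ uniformly in $\delta$. Hence $\|\varphi_\delta-\varphi\|_{2\ell,k+1}$ is bounded. The terms of $\|\varphi_\delta-\varphi\|_{\ell,k}$ with large $|\gamma|$ or large $|t|$ are therefore uniformly small. The remaining terms tend to zero, because $\varphi_\delta\to\varphi$ in $C^\infty(\R^n)$.

The second assertion follows in the same way. One puts all powers of $|t|$ on $\varphi$ in Leibniz' formula, and uses $(2h|s|)^p\le N_pe^{2h|s|}$ in the convolution.
\end{proof}

\subsection{Laplace transform}
Let $\Gamma\subset\R^n$ be a closed convex acute cone with vertex at the origin. Let $C$ be the interior of its conjugate cone, and $T^C=\R^n+iC$. We let $\GSd[\Gamma]$ consist of those $f\in\GSd$ such that, for each $\varepsilon>0$,
\begin{equation}\label{e:support}
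|\ev f\varphi|\lesssim|\varphi|_{\varepsilon,\Gamma},\qquad\varphi\in\U .
\end{equation}
This is the support condition of the theory of Fourier hyperfunctions \cite{Kawai}.

Fix $\varepsilon$. By the Hahn-Banach theorem, $f|_{\U}$ extends to the Banach space $X_\varepsilon$ of continuous functions on $\{u+iv:\dist(u,\Gamma)\le\varepsilon,\ |v|\le\varepsilon\}$ with finite norm $|\cdot|_{\varepsilon,\Gamma}$. Let $z=x+iy$, and suppose $y\cdot u\ge2\varepsilon|u|$ on $\Gamma$. Then $e^{iz\cdot t}$ belongs to $X_\varepsilon$, with norm at most $e^{\varepsilon(\varepsilon+|x|+|y|)}$. It depends holomorphically on $z$, and it is the limit in $X_\varepsilon$ of $g_\delta(t)e^{iz\cdot t}$. Consequently the \emph{Laplace transform}
\[
F(z)=\lim_{\delta\to0}\ev f{g_\delta(t)e^{iz\cdot t}},\qquad z\in T^C,
\]
is holomorphic, and it equals the value at $e^{iz\cdot t}$ of any such extension. It is $O(e^{|x|})$ for $y$ in compact subsets of $C$. Reading the Fourier inversion formula as a Bochner integral in $X_\varepsilon$, we get, for $\varphi\in\U$ and $y\in C$,
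\begin{equation}\label{e:inv}
\ev f{e^{-y\cdot t}\varphi}=\int_{\R^n}F(x+iy)\widehat\varphi(x)\,dx,\qquad
\ev f\varphi=\int_{\R^n}F(x+iy)\widehat\varphi(x+iy)\,dx .
\end{equation}

Suppose that $(M.3)'$ holds and that $f\in\GSd$ has support in $\Gamma$ in the usual sense. Multiply $\varphi$ by an ultradifferentiable cutoff that equals $1$ near $\Gamma$ and vanishes at distance $\varepsilon/2$ from it, as in \cite[Section 3]{NV}. Cauchy's inequalities then give \eqref{e:support}, and show that $F$ is the Laplace transform used in \cite{NV}. So our setting includes the one considered there.

\section{Laplace transform characterization of bounded families of dilates}\label{s:bounded}

Let $\rho$ be a regularly varying function, and put $R(\lambda)=\lambda^n\rho(\lambda)$. Only large $\lambda$ matter, so we assume that $R=1$ on $(0,1]$ and that $R$ and $1/R$ are locally bounded. By Potter's bounds \cite[Section 1.5]{BGT}, there is $k_0\in\N$ with
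\begin{equation}\label{e:potter}
R(\mu)/R(\lambda)\lesssim\max\{\mu/\lambda,\lambda/\mu\}^{k_0},\qquad\lambda,\mu>0.
\end{equation}
For $f\in\GSd[\Gamma]$ and $\lambda\ge1$, let $f_\lambda(t)=f(\lambda t)/\rho(\lambda)$. Then $f_\lambda\in\GSd[\Gamma]$, and $f_\lambda$ and its Laplace transform $F_\lambda$ are given by
\[
\ev{f_\lambda}\varphi=\frac{\ev f{\varphi(\cdot/\lambda)}}{R(\lambda)},\qquad F_\lambda(z)=\frac{F(z/\lambda)}{R(\lambda)}.
\]

\begin{theorem}\label{t:bounded}
Let $f\in\GSd[\Gamma]$.
\begin{enumerate}[(i)]
\item Suppose that $\{f_\lambda\}_{\lambda\ge1}$ is bounded in $\GSd$, and let $Y\subset C$ be compact. Then, for some $\ell$ (every $\ell$),
\begin{equation}\label{e:upper}
|F_\lambda(x+i\sigma y)|\lesssim W(\ell(1+|x|),\sigma),\qquad\lambda\ge1,\ x\in\R^n,\ y\in Y,\ 0<\sigma\le1.
\end{equation}
\item Conversely, let $\omega\in C$ and suppose that, for some $\ell$ (every $\ell$),
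\begin{equation}\label{e:lower}
|F(x+i\sigma\omega)|\lesssim R(1/r)\,W(\ell|x|,\sigma),\qquad x\in\R^n,\ 0<\sigma\le1,
\end{equation}
where $r=(|x|^2+\sigma^2)^{1/2}$. Then $f$ extends to an element of $\ZZd$, and $\{f_\lambda\}_{\lambda\ge1}$ is equicontinuous on $\ZZ$.
\end{enumerate}
\end{theorem}

Each part needs two lemmas. The difficulty in (i) is that the constant in \eqref{e:support} for $f_\lambda$ depends on $\lambda$. The first lemma nevertheless gives uniform decay away from $\Gamma$, by using the boundedness at all scales between $1$ and $\lambda$. The device of applying the maximum principle in the parameter of a Gaussian is borrowed from heat kernel estimates \cite{CS}. Let $d(s)$ be the distance from $s$ to $\{u:\dist(u,\Gamma)\le1\}$.

\begin{lemma}\label{l:local}
Suppose that $\{f_\lambda\}_{\lambda\ge1}$ is bounded in $\GSd$, and let $b\ge1$. Put $\Lambda(s)=k_0+4b^2+2b|s|+d(s)^2$. Then
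\[
|\ev{f_\lambda}{e^{iz\cdot t-\nu(t-s)^2}}|\lesssim\exp\big(|x|+\nu+2\Lambda(s)\sqrt\nu-\nu d(s)^2\big)
\]
for all $\lambda,\nu\ge1$, $s\in\R^n$, and $z=x+iy$ with $|y|\le b$.
\end{lemma}

\begin{proof}
Let $1\le\mu\le\lambda$ and $\varphi\in\U$. We have
\[
\ev{f_\lambda}\varphi=\frac{R(\lambda/\mu)}{R(\lambda)}\ev{f_{\lambda/\mu}}{\varphi(\cdot/\mu)}.
\]
So the boundedness, \eqref{e:cauchy} with $\varepsilon=1$, and \eqref{e:potter} give
\begin{equation}\label{e:scales}
|\ev{f_\lambda}\varphi|\lesssim\mu^{k_0}\sup_{u\in\R^n,\ |v|\le1/\mu}e^{\mu|u|}|\varphi(u+iv)|.
\end{equation}
When $\mu=\lambda$, we may use \eqref{e:support} for $f_1=f$ instead. The supremum can then be restricted to $\dist(u,\Gamma)\le1$.

For $w=a+i\beta$ with $a>0$, let $\varphi_w(t)=e^{iz\cdot t-w(t-s)^2}$. The function $h(w)=\ev{f_\lambda}{\varphi_w}$ is holomorphic. Suppose that $a\ge\mu$ and $|\beta|\le\mu^2$. For $|v|\le1/\mu$ and $D=|u-s|$,
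\begin{align*}
\mu|u|+\log|\varphi_w(u+iv)|&\le|x|+(\mu+b)(|s|+D)-aD^2+a/\mu^2+2\mu D\\
&\le|x|+a/\mu^2+\mu(2b|s|+4b^2)-(a-\mu)D^2,
\end{align*}
where we used $\mu+b\le2b\mu$ and $4bD\le D^2+4b^2$. Write $d=d(s)$ and $\Lambda=\Lambda(s)$. If $\mu=a$, the last term vanishes. If $\mu=\lambda$, we may assume $D\ge d$. In either of these two cases \eqref{e:scales} yields
\begin{equation}\label{e:h}
|h(w)|\lesssim\exp\big(|x|+a/\mu^2+\mu\Lambda-ad^2\big).
\end{equation}

If $\nu\ge\lambda^2$, the lemma follows by taking $w=\nu$ and $\mu=\lambda$. Otherwise $\nu$ lies in the compact set
\[
Q=\{a+i\beta:\ 1\le a\le\lambda^2,\ |\beta|\le\min\{a,\lambda\}^2\}.
\]
On $\partial Q$ we apply \eqref{e:h} with $\mu=\min\{a,\lambda\}$. There $a/\mu^2\le1$ and $\mu\le|w|^{1/2}\le2\re\sqrt w$. Thus $|h(w)\exp(wd^2-2\Lambda\sqrt w)|\lesssim e^{|x|}$ on $\partial Q$. By the maximum principle the same bound holds at $w=\nu$.
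\end{proof}

\begin{lemma}\label{l:abel}
Under the hypotheses of Theorem \ref{t:bounded}(i), for some $\ell$ (every $\ell$),
\[
|F_\lambda(x+i\sigma y)|\lesssim\exp\big(M(\ell(1+|x|))+N^*(\ell/\sigma)\big)
\]
for all $\lambda\ge1$, $x\in\R^n$, $y\in Y$, and $0<\sigma\le1$.
\end{lemma}

\begin{proof}
Choose $b\ge1$ and $c>0$ with $|y|\le b$ and $y\cdot u\ge2c|u|$ for all $y\in Y$ and $u\in\Gamma$. Put $\theta=c/(b+2c)$ and $S=\{s:d(s)\le2+\theta|s|\}$. Each $s\in S$ is within distance $3+\theta|s|$ of a point of $\Gamma$, so
\begin{equation}\label{e:S}
y\cdot s\ge c|s|-3(b+2c),\qquad s\in S,\ y\in Y.
\end{equation}
Off $S$ we have $d(s)\ge2$ and $\Lambda(s)\le c_1d(s)^2$ for some constant $c_1$. Fix $K\ge\max\{3,b,(12c_1)^2\}$, and put
\[
z=x+i\sigma y,\qquad\nu=K(1+|x|),\qquad\psi_s(t)=e^{iz\cdot t-\nu(t-s)^2}.
\]
For $\varepsilon=c\sigma$, the norm $|\psi_s|_{\varepsilon,\Gamma}$ decays exponentially in $s$. Hence $e^{iz\cdot t}=(\nu/\pi)^{n/2}\int\psi_s(t)\,ds$ as a Bochner integral in $X_\varepsilon$, and
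\begin{equation}\label{e:rep}
F_\lambda(z)=(\nu/\pi)^{n/2}\int_{\R^n}\ev{f_\lambda}{\psi_s}\,ds .
\end{equation}
For $s\notin S$, Lemma \ref{l:local} and the choice of $K$ give
\[
|\ev{f_\lambda}{\psi_s}|\lesssim e^{-\nu d(s)^2/2}\le e^{-\nu\theta^2|s|^2/2}.
\]
So these $s$ contribute $O(1)$ to \eqref{e:rep}.

For $s\in S$ we use $|\ev{f_\lambda}{\psi_s}|\lesssim\|\psi_s\|_\ell$, with $\ell$ small in the Roumieu case. Let $t\in\R^n$ and $\zeta\in\mathbb{C}^n$ with $|\zeta|\le\varrho\le1$. Since $|z|\le\nu$ and $2|t-s|\varrho\le|t-s|^2/2+2\varrho^2$,
\[
|\psi_s(t+\zeta)|\le\exp\big(4\nu\varrho-\sigma y\cdot t-|t-s|^2/2\big).
\]
Cauchy's inequalities with $\varrho=\min\{1,q/\nu\}$, where $q=|\gamma|$, give
\[
|\psi_s^{(\gamma)}(t)|\le c_2^q\max\{q!,\nu^q\}\,e^{-\sigma y\cdot t-|t-s|^2/2},\qquad c_2=e^4\sqrt n .
\]
Our assumptions on $M_p$ ensure that $(c_2\ell)^qq!/M_q$ is bounded. Using \eqref{e:S} and $N(\ell|t|)\le N(2\ell|s|)+2\ell|t-s|$, we obtain
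\begin{align*}
\|\psi_s\|_\ell&\lesssim\exp\big(M(c_2\ell\nu)+N(2\ell|s|)-c\sigma|s|\big)\\
&\le\exp\big(M(c_2\ell\nu)+N^*(4\ell/(c\sigma))-c\sigma|s|/2\big).
\end{align*}
The last step is the inequality $\tau^pe^{-\tau}\le p!$ with $\tau=c\sigma|s|/2$. Thus $S$ contributes to \eqref{e:rep} at most a constant times
\[
\nu^{n/2}\sigma^{-n}\exp\big(M(c_2\ell\nu)+N^*(4\ell/(c\sigma))\big).
\]
By \eqref{e:shift}, the two powers are absorbed on replacing $\ell$ by a fixed multiple.
\end{proof}

We turn to the lemmas for part (ii). Fix $\omega\in C$, write $\partial_\omega=\omega\cdot\nabla_x$, and put
\begin{gather*}
P(x)=\max\{|x|,1/|x|\},\qquad J=k_0+n+4,\qquad k=J+n+1,\\
\kappa_0=2\sqrt n\,H^J\max\{1,|\omega|\}.
\end{gather*}

\begin{lemma}\label{l:fourier}
Let $h>0$. If all moments of $\varphi\in\U$ of order less than $J$ vanish, then
\[
|x|^q|\partial_\omega^p\widehat\varphi(x)|\lesssim\|\varphi\|_{h,k}\,P(x)^{-J}(\kappa_0/h)^qM_qN_p,\qquad0\le p\le q,\ x\ne0 .
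\]
\end{lemma}

\begin{proof}
We may assume $\|\varphi\|_{h,k}=1$. Let $|\gamma|=q$ and $p\le q+J$. We bound $|x^\gamma\partial_\omega^p\widehat\varphi(x)|$ by the $L^1$ norm of $\partial^\gamma[(\omega\cdot t)^p\varphi]$. Consider a term of Leibniz' formula in which $j=|\beta|\le p$ derivatives fall on $(\omega\cdot t)^p$. Since $\max\{p-j-J,0\}\le q-j$, this term is at most
\[
|\omega|^p\frac{p!}{(p-j)!}|t|^{p-j}|\varphi^{(\gamma-\beta)}(t)|\le|\omega|^p\frac{p!}{(p-j)!}\,\frac{h^{j-q}M_{q-j}N_{p-j}}{(1+|t|)^{n+1}}.
\]
Now $p!\,N^*_{p-j}\le N_p$ and $h^jM_{q-j}\le e^{M(h)}M_q$. Summing over $\beta$ and using $|x|^q\le n^{q/2}\max_{|\gamma|=q}|x^\gamma|$, we find
\begin{equation}\label{e:F0}
|x|^q|\partial_\omega^p\widehat\varphi(x)|\lesssim(\kappa_0H^{-J}/h)^qM_qN_p,\qquad p\le q+J.
\end{equation}

Now let $p\le q$. For $|x|\ge1$, apply \eqref{e:F0} with $q+J$ in place of $q$, and use $M_{q+J}\lesssim H^{Jq}M_q$. For $|x|\le1$ and $q\ge J$, apply it with $q-J$ in place of $q$, and use $M_{q-J}\le M_q/M_J$. For $|x|\le1$ and $q<J$, the moment condition and Taylor's formula give $|\partial_\omega^p\widehat\varphi(x)|\lesssim|x|^{J-p}$, which suffices.
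\end{proof}

The next proof adapts the almost analytic extensions of Petzsche and Vogt \cite{PVogt}. Here the heights at which the Taylor terms are cut off depend on $x$.

\begin{lemma}\label{l:stokes}
Let $\ell>0$, and suppose that the Laplace transform of $f\in\GSd[\Gamma]$ satisfies
\begin{equation}\label{e:hyp}
|F(x+i\sigma\omega)|\le L\max\{r,1/r\}^{k_0}W(\ell|x|,\sigma),\qquad x\in\R^n,\ 0<\sigma\le1,
\end{equation}
where $r=(|x|^2+\sigma^2)^{1/2}$. Then, with $h=8H^4\kappa_0\ell$,
\[
|\ev f\varphi|\lesssim L\|\varphi\|_{h,k},\qquad\varphi\in\U,
\]
and the implied constant does not depend on $f$.
\end{lemma}

\begin{proof}
Choose $\psi_\beta\in\U$, for $|\beta|<J$, biorthogonal to the monomials $t^\beta$ with $|\beta|<J$; polynomials times a Gaussian will do. By \eqref{e:inv} with $y=\omega$ and Lemma \ref{l:W}(b), we have $|\ev f{\psi_\beta}|\lesssim L$. The moments of $\varphi$ of order less than $J$ are $O(\|\varphi\|_{h,k})$. Subtracting a combination of the $\psi_\beta$, we may therefore assume that these moments vanish. We also assume $\|\varphi\|_{h,k}=1$.

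Write $B_p=B_p(4\ell|x|)$ and $b_p=b_p(4\ell|x|)$, as in Lemma \ref{l:W}(d), and put $b_0=1$. Then
\begin{equation}\label{e:b}
1\le b_p\le b_{p+1},\qquad b_p\lesssim H^{2p}P(x),\qquad|\nabla_xb_p|\le b_p/|x|\quad\text{a.e.}
\end{equation}
Let $u_p(x,\sigma)=(i\sigma)^p\partial_\omega^p\widehat\varphi(x)/p!$. Minimizing over $q\ge p$ in Lemma \ref{l:fourier} gives
\begin{equation}\label{e:u}
|u_p|\lesssim P(x)^{-J}(2H^4)^{-p}B_p\sigma^p .
\end{equation}
Take a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Define
\[
\chi_p=\chi(\sigma b_p),\qquad\Phi(x,\sigma)=\sum_{p\ge0}\chi_pu_p .
\]
The sum is locally finite for $\sigma>0$, and only the term $p=0$ survives when $|x|/\sigma$ is small. So $\Phi$ is locally Lipschitz on $\R^n\times(0,\infty)$. It vanishes for $\sigma\ge1/2$.

Let $D=\partial_\sigma-i\partial_\omega$. Since $Du_p=(pu_p-(p+1)u_{p+1})/\sigma$, we have almost everywhere
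\[
D\Phi=\sum_{p\ge0}c_pu_p,\qquad c_0=D\chi_0,\qquad c_p=D\chi_p+\frac p\sigma(\chi_p-\chi_{p-1}).
\]
Let $\sigma\le1/2$ and suppose $c_p\neq0$. Then $\sigma b_p\ge1/4$, and also $\sigma b_{p-1}\le1/2$ if $p\ge1$. The first inequality and \eqref{e:b} give $|c_p|\lesssim(p+1)b_pP(x)$. By the monotonicity of $b_j$, the two inequalities give
\[
B_j(4\sigma)^j\ge B_p\sigma^p\quad(j\ge p),\qquad
B_j(4\sigma)^j\ge B_{p-1}\sigma^{p-1}\ge B_p\sigma^p/b_p\quad(j<p).
\]
Hence, by Lemma \ref{l:W}(d) and (a),
\[
B_p\sigma^p\le\frac{b_p}{W(4\ell|x|,4\sigma)}\le\frac{b_p}{W(\ell|x|,\sigma)}.
\]
Combining this with \eqref{e:b} and \eqref{e:u}, we obtain
\begin{equation}\label{e:dbar}
|D\Phi(x,\sigma)|\lesssim\frac{P(x)^{3-J}}{W(\ell|x|,\sigma)}\sum_{p\ge0}(p+1)2^{-p}\lesssim\frac{P(x)^{3-J}}{W(\ell|x|,\sigma)}.
\end{equation}

Fix $0<\tau\le1/2$, and let $\Psi(x,\sigma)=F(x+i(\sigma+\tau)\omega)\Phi(x,\sigma)$ for $0<\sigma\le1/2$. The operator $D$ annihilates the first factor. By \eqref{e:hyp}, \eqref{e:dbar}, and the monotonicity of $W$,
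\[
|D\Psi|\lesssim L\,P(x)^{k_0+3-J}=L\,P(x)^{-n-1},
\]
uniformly in $\tau$. Since $\widehat\varphi\in\U$, Cauchy's inequalities give $u_p=O((\sigma/2)^pe^{-2|x|})$. Thus $\Psi=O(e^{-|x|})$, with a constant that may depend on $f$, $\varphi$, and $\tau$. Moreover $\Psi(x,\sigma)\to F(x+i\tau\omega)\widehat\varphi(x)$ as $\sigma\to0$, and $\Psi(x,1/2)=0$. We may therefore integrate $D\Psi$ over $\R^n\times(0,1/2)$, and the derivative in $x$ contributes nothing. With \eqref{e:inv} this gives
\[
|\ev f{e^{-\tau\omega\cdot t}\varphi}|=\Big|\int_{\R^n}F(x+i\tau\omega)\widehat\varphi(x)\,dx\Big|
=\Big|\int_0^{1/2}\!\!\int_{\R^n}D\Psi\,dx\,d\sigma\Big|\lesssim L .
\]
As $\tau\to0$, the function $e^{-\tau\omega\cdot t}\varphi$ tends to $\varphi$ in the norm $|\cdot|_{1,\R^n}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounded}]
(i) We have $F_\lambda(z)=R(\lambda\mu)R(\lambda)^{-1}F_{\lambda\mu}(\mu z)$. So Lemma \ref{l:abel} and \eqref{e:potter} give, for $1\le\mu\le1/\sigma$,
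\[
|F_\lambda(x+i\sigma y)|\lesssim\sigma^{-k_0}\exp\big(M(\mu\ell(1+|x|))+N^*(\ell/(\mu\sigma))\big).
\]
We take $\ell\le1$ in the Roumieu case, so that $N^*(\ell)<\infty$ in both cases. The estimate for $\mu=1/\sigma$ then implies the one for every $\mu>1/\sigma$. Minimizing over $\mu\ge1$ with Lemma \ref{l:W}(c), we get the bound $\sigma^{-k_0}W(\ell(1+|x|),\sigma/\ell)$. By Lemma \ref{l:W}(a), this yields \eqref{e:upper} with $H^{2k_0}\ell\max\{1,\ell\}$ in place of $\ell$.

(ii) By \eqref{e:lower}, \eqref{e:potter}, and Lemma \ref{l:W}(a), for $\lambda\ge1$ and $0<\sigma\le1$,
\[
|F_\lambda(x+i\sigma\omega)|\lesssim\frac{R(\lambda/r)}{R(\lambda)}\,W\Big(\frac{\ell|x|}\lambda,\frac\sigma\lambda\Big)\lesssim\max\{r,1/r\}^{k_0}W(\ell|x|,\sigma).
\]
Lemma \ref{l:stokes} now shows that, for some $\ell$ (every $\ell$),
\[
|\ev{f_\lambda}\varphi|\lesssim\|\varphi\|_{\ell,k},\qquad\varphi\in\U,\ \lambda\ge1 .
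\]
By Lemma \ref{l:dense}, the formula $\ev{f_\lambda}\varphi=\lim_{\delta\to0}\ev{f_\lambda}{\varphi_\delta}$ defines an equicontinuous family on $\mathcal{Z}^*_{\dagger,k+1}$, hence on $\ZZ$. It agrees with the given family on $\GS$. Since $\U$ is dense in $\ZZ$, its members are the normalized dilates of the extension of $f=f_1$.
\end{proof}

\section{The Tauberian theorem}\label{s:tauber}

Let $\mathcal X$ be $\GS$ or $\ZZ$. An element $f\in\mathcal X'$ has \emph{quasiasymptotic behavior} with respect to $\rho$ in $\mathcal X'$ if there is $g\in\mathcal X'$ such that
\[
\lim_{\lambda\to\infty}\frac{\ev{f(\lambda t)}{\varphi(t)}}{\rho(\lambda)}=\ev g\varphi,\qquad\varphi\in\mathcal X .
\]
We call $E\subseteq T^C$ a \emph{uniqueness set} if no non-zero holomorphic function on $T^C$ vanishes on $E$. An example is $E=iC'$, where $C'\subseteq C$ has non-empty interior. Only the standing assumptions of Section \ref{s:prelim} are imposed on $M_p$ and $N_p$.

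\begin{theorem}\label{t:main}
Let $f\in\GSd[\Gamma]$ have Laplace transform $F$, and let $\rho$ be regularly varying. Fix $\omega\in C$ and a uniqueness set $E\subseteq T^C$. The following are equivalent.
\begin{enumerate}[(i)]
\item $f$ has quasiasymptotic behavior with respect to $\rho$ in $\GSd$.
\item $f$ extends to an element of $\ZZd$ that has quasiasymptotic behavior with respect to $\rho$ in $\ZZd$.
\item The limit
\begin{equation}\label{T1}
G(z)=\lim_{r\to0^+}\frac{r^n}{\rho(1/r)}F(rz)
\end{equation}
exists for each $z\in E$, and for some $\ell$ (every $\ell$) one has both
\begin{equation}\label{T2}
\limsup_{r\to0^+}\ \sup_{|x|^2+\sigma^2=1,\ \sigma>0}\ \frac{r^ne^{-A^*(\ell/\sigma)}}{\rho(1/r)}\,|F(r(x+i\sigma\omega))|<\infty
\end{equation}
and
\begin{equation}\label{T3}
\sup_{x\in\R^n,\ 0<\sigma\le1}\ \frac{|F(x+i\sigma\omega)|}{W(\ell(1+|x|),\sigma)}<\infty .
\end{equation}
\end{enumerate}
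In that case \eqref{T1} holds locally uniformly on $T^C$, and the quasiasymptotic limit $g$ is determined by
\begin{equation}\label{e:g}
\ev g\varphi=\int_{\R^n}G(x+i\omega)\widehat\varphi(x+i\omega)\,dx,\qquad\varphi\in\U .
\end{equation}
\end{theorem}

Before the proof, let us check that the implication (iii)$\Rightarrow$(i) contains \cite[Theorem 4.1]{NV}. The assumptions made there on the weight sequences imply ours, because $(M.1)$ and $(M.3)'$ give $p!\prec M_p$. The two conditions imposed there on $F$ are \eqref{T1} with $E=iC'$ and \eqref{T2}, the latter written in projective notation in the Roumieu case. The remaining hypothesis is $f\in\GSa[\Gamma]$, the space formed with the pair $(M_p,A_p)$. By \cite[Theorem 3.1(i)]{NV} it implies, for some $\ell$ (every $\ell$),
\[
|F(x+i\sigma\omega)|\lesssim\exp\big(M(\ell r)+A^*(\ell/\sigma)\big),\qquad r=1+|x|,\ 0<\sigma\le1 .
\]
This gives \eqref{T3}. Indeed, with $q=\max\{j,p\}$,
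\[
\frac{(\ell r)^j}{M_j}\cdot\frac{\ell^p}{\sigma^pM_pN^*_p}\le e^{M(\ell)}\frac{(\ell r)^q}{\sigma^pM_qN_p^*}\le e^{M(\ell)}\,W(\ell r,\sigma).
\]

\begin{proof}[Proof of Theorem \ref{t:main}]
The quotient in \eqref{T1} is $F_{1/r}(z)$. We begin with a remark that applies whenever $\{f_\lambda\}_{\lambda\ge1}$ is bounded in $\GSd$. By \eqref{e:upper} with $\sigma=1$, we then have
\[
|F_\lambda(x+iy)|\lesssim e^{M(\ell(1+|x|))}=e^{O(1+|x|)},
\]
uniformly for $\lambda\ge1$ and $y$ in a compact subset of $C$. So $\{F_\lambda\}$ is a normal family on $T^C$. If $\lambda_j\to\infty$ and $F_{\lambda_j}\to G$, then \eqref{e:inv} and dominated convergence give
\begin{equation}\label{e:limit}
\lim_{j\to\infty}\ev{f_{\lambda_j}}\varphi=\int_{\R^n}G(x+i\omega)\widehat\varphi(x+i\omega)\,dx,\qquad\varphi\in\U .
\end{equation}

(i)$\Rightarrow$(iii). The family $\{f_\lambda\}_{\lambda\ge1}$ is pointwise bounded, so Theorem \ref{t:bounded}(i) applies with $Y=\{\omega\}$. The case $\lambda=1$ of \eqref{e:upper} is \eqref{T3}. The case $|x|\le1$ gives \eqref{T2}, since $W(2\ell,\sigma)\le e^{M(2\ell)+A^*(2\ell/\sigma)}$. By \eqref{e:limit}, every limit point $G$ of $F_\lambda$ as $\lambda\to\infty$ satisfies \eqref{e:g}. Letting $x\mapsto\widehat\varphi(x+i\omega)$ run through all Gaussians, we see that this determines $G$ on $\R^n+i\omega$, hence on $T^C$. So $F_\lambda$ converges locally uniformly. This also proves the last assertion of the theorem.

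(iii)$\Rightarrow$(ii). We first prove \eqref{e:lower}. As in \cite{NV}, we treat points near the origin and away from it separately. Let $0<\sigma\le1$ and $r=(|x|^2+\sigma^2)^{1/2}$. By \eqref{T2}, there is $r_0\in(0,1)$ such that, for $r\le r_0$,
\[
|F(x+i\sigma\omega)|\lesssim R(1/r)e^{A^*(\ell r/\sigma)}\lesssim R(1/r)e^{A^*(2\ell|x|/\sigma)}\le R(1/r)\,W(2\ell|x|,\sigma).
\]
For $r\ge r_0$, the factor $R(1/r)$ is bounded below. The points with $r\ge r_0$ and $|x|\le r_0/2$ form a compact subset of $T^C$, on which $F$ is bounded, while $W\ge1$. For $|x|\ge r_0/2$, condition \eqref{T3} with parameter $\ell'$ gives
\[
|F(x+i\sigma\omega)|\lesssim W\big(\ell'(1+2/r_0)|x|,\sigma\big).
\]
In the Beurling case this proves \eqref{e:lower} for some parameter. In the Roumieu case we choose $\ell'=2\ell/(1+2/r_0)$ after $r_0$ has been fixed, and obtain \eqref{e:lower} for every parameter.

By Theorem \ref{t:bounded}(ii), $f$ extends to $\ZZ$ and $\{f_\lambda\}_{\lambda\ge1}$ is equicontinuous there. In particular the family is bounded in $\GSd$, so $\{F_\lambda\}$ is normal. Any two of its limit points as $\lambda\to\infty$ agree on $E$, hence on $T^C$. By \eqref{e:limit}, $\ev{f_\lambda}\varphi$ converges for each $\varphi\in\U$. Equicontinuity and the density of $\U$ give convergence on all of $\ZZ$ to a continuous functional.

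(ii)$\Rightarrow$(i) follows from the continuous inclusion $\GS\subset\ZZ$.
\end{proof}

For Gevrey sequences the conditions are explicit.

\begin{corollary}\label{c:gevrey}
Let $M_p=p!^a$ and $N_p=p!^b$, where $a,b>1$ in the Beurling case and $a,b\ge1$ in the Roumieu case. Put $\vartheta=1/(a+b-1)$. Then Theorem \ref{t:main} holds with $A^*(\ell/\sigma)$ in \eqref{T2} replaced by $\ell\sigma^{-\vartheta}$, and with the denominator in \eqref{T3} replaced by
\[
\exp\Big(\ell|x|^{1/a}+\ell\Big(\frac{1+|x|}\sigma\Big)^{\vartheta}\Big).
\]
In particular, a Fourier hyperfunction supported in $\Gamma$ has quasiasymptotic behavior with respect to $\rho$ if and only if \eqref{T1} exists on $E$ and, for every $\ell>0$,
\[
\limsup_{r\to0^+}\ \sup_{|x|^2+\sigma^2=1,\ \sigma>0}\frac{r^ne^{-\ell/\sigma}}{\rho(1/r)}|F(r(x+i\sigma\omega))|<\infty
\]
and
\[
\sup_{x\in\R^n,\ 0<\sigma\le1}e^{-\ell(1+|x|)/\sigma}|F(x+i\sigma\omega)|<\infty .
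\]
\end{corollary}

\begin{proof}
For large $\tau$ we have $M(\tau)\asymp\tau^{1/a}$ and $A^*(\tau)\asymp\tau^\vartheta$. Apply Lemma \ref{l:W}(b).
\end{proof}

The next consequence uses both directions of the theorem.

\begin{corollary}\label{c:product}
Let $f$ be a tempered distribution with support in $\Gamma$. In each of the Beurling and Roumieu cases, whether $f$ has quasiasymptotic behavior with respect to $\rho$ in $\GSd$ depends on $M_p$ and $N_p$ only through the product $M_pN_p$. For the sequences of Corollary \ref{c:gevrey}, it depends only on $a+b$.
\end{corollary}

\begin{proof}
For some $j\in\N$ we have $|F(x+i\sigma\omega)|\lesssim((1+|x|)/\sigma)^j$ when $0<\sigma\le1$; see \cite{VDZ}. Taking $p=q=j$ in the definition of $W$, we see that \eqref{T3} holds for every $\ell$. The conditions \eqref{T1} and \eqref{T2} involve no sequence other than $A_p$.
\end{proof}

\section{On the growth condition \eqref{T3}}\label{s:examples}

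As we have just seen, \eqref{T3} is automatic for tempered distributions, which is why it does not appear in the classical theorem. We end with two examples, both with $n=1$, $\Gamma=[0,\infty)$, $\omega=1$, and $\rho(\lambda)=1/\lambda$. The first shows that \eqref{T3} cannot be omitted, whatever the weight sequences.

\begin{example}
Let $f(t)=0$ for $t<0$ and
\[
f(t)=e^{-it}\sum_{p\ge0}\frac{t^p}{N_p\sqrt{M_p}},\qquad t\ge0 .
\]
For every $\ell>0$ we have $|f(t)|\lesssim e^{N(\ell t)}\le e^{\ell t}$. Together with \eqref{e:shift} for $N_p$, this gives $f\in\GSd[\Gamma]$. Its Laplace transform is
\[
F(z)=\sum_{p\ge0}\frac1{N_p^*\sqrt{M_p}}\Big(\frac i{z-1}\Big)^{p+1}.
\]
This function is holomorphic near $0$, so \eqref{T1} and \eqref{T2} hold.

Suppose \eqref{T3} held for some $\ell$. By Lemma \ref{l:W}(b) we would have $F(1+i\sigma)\lesssim e^{A^*(2\ell/\sigma)}$. For large $p$, choose $\sigma$ with $2\ell/\sigma=m_pn_p^*$. Then
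\[
\frac{\sigma^{-p}}{N_p^*\sqrt{M_p}}\le F(1+i\sigma)\lesssim\frac{(2\ell/\sigma)^p}{M_pN_p^*}.
\]
So $\sqrt{M_p}\lesssim(2\ell)^p$, which is false. By Theorem \ref{t:main}, $f$ has no quasiasymptotic behavior in $\GSd$ with respect to any regularly varying function.
\end{example}

The second example shows that the hypothesis $f\in\GSa$ of \cite{NV} is not necessary, for any pair of sequences admitted there.

\begin{example}
Assume $(M.3)'$, put $t_p=pn_p$, and let
\[
f(t)=\delta(t)+\sum_{p\ge1}\frac{t_p^p}{p^{p/2}A_p}\,\delta^{(p)}(t-t_p).
\]
For $\varphi\in\GS$,
\[
\ev f{\varphi(\cdot/\lambda)}=\varphi(0)+\sum_{p\ge1}(-1)^p\frac{(t_p/\lambda)^p\varphi^{(p)}(t_p/\lambda)}{p^{p/2}A_p}.
\]
The $p$th term is bounded by $\|\varphi\|_\ell\,\ell^{-2p}p^{-p/2}$ and tends to $0$ as $\lambda\to\infty$. Hence $f\in\GSd[\Gamma]$ and $\lambda f(\lambda t)\to\delta(t)$ in $\GSd$. In particular $f$ satisfies \eqref{T3}.

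Suppose that $f\in\GSa$. Then $f$ is bounded by the norm $\|\cdot\|_\ell$ formed with the pair $(M_p,A_p)$, for some $\ell$. Take $\eta$ of Beurling class $(M_p)$, supported in $(-1,1)$ and equal to $1$ near $0$. Test $f$ against $\eta(t-t_p)e^{i\xi t}$, where $\xi=m_p/(2\ell)$. Since $t_1\ge1$ and $t_{p+1}-t_p\ge1$, only one term of $f$ contributes. Leibniz' formula gives
\[
\frac{t_p^p\,\xi^p}{p^{p/2}A_p}\lesssim e^{M(m_p)+A(2\ell t_p)}\le e^{M(m_p)+N(n_p)+M(2\ell p)}=\frac{m_p^pn_p^p}{A_p}\,e^{M(2\ell p)}.
\]
Thus $p^{p/2}\lesssim(2\ell)^pe^{M(2\ell p)}=e^{O(p)}$, a contradiction. So $f$ has quasiasymptotic behavior in $\GSd$ but does not belong to $\GSa$.
\end{example}

\end{document}
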